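\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{porism*}{Porism}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\cA{{\mathcal A}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\del{{\partial}}
\def\dist{{\mathrm{dist}}}

\begin{document}
\title{Rectangular pegs beyond Liouville regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Jordan curve has upper box dimension less than two and that the intrinsic distance function of its interior has finite moments.
We show that the aspect ratios of its inscribed rectangles have positive measure in every interval.
The curve may contain spirals that sweep out infinite area.
The proof sorts Floer strips by how they wind about the holes in the complement of the curve.
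\end{abstract}

\maketitle

We find a dense set of rectangles on a class of Jordan curves along which the Liouville form need not be integrable.
A \emph{$\theta$-rectangle} is one whose diagonals meet at angle $\theta$, and $\Theta(\gamma)\subset(0,\pi)$ denotes the set of angles for which some $\theta$-rectangle has its vertices on $\gamma$.
Fix a point $x_0$ in the interior $\Omega$ of $\gamma$, and let $g(x)$ be the infimum of the lengths of paths in $\Omega$ from $x_0$ to $x$.
Recall that $\gamma$ is \emph{porous} if, for some $q>0$, every disc of radius $s\le 1$ contains a disc of radius $qs$ that misses $\gamma$.

\begin{thm*}
Let $\gamma$ be a Jordan curve that satisfies either of the following conditions:
\begin{enumerate}
\item[(a)] $\gamma$ is porous and $g\in L^2(\Omega)$;
\item[(b)] $\gamma$ has upper box dimension $n<2$ and $g\in L^p(\Omega)$ for some $p>4/(2-n)$.
\end{enumerate}
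Then $\Theta(\gamma)$ has positive measure in every subinterval of $(0,\pi)$.
In particular, $\gamma$ inscribes rectangles of aspect ratio arbitrarily close to any given one.
\end{thm*}

This falls short of the Square Peg Problem, since it restricts the curve and produces no prescribed angle.
Its point is that it applies where the Liouville regularity of Asano and Ike \cite{AI1,AI2} fails; see Section~\ref{sec:discussion}.

\begin{proof}
Suppose that $\Theta(\gamma)$ meets an interval $J=[\theta_-,\theta_+]\subset(0,\pi)$ in a null set.
Throughout the paper, $c$ and $C$ denote positive constants that depend only on $\gamma$, $x_0$, and $J$, and $|\cdot|$ applied to a planar set denotes its area.
Let $f\colon\D\to\Omega$ be a Riemann map with $f(0)=x_0$.
Extend it to a homeomorphism of the plane by the theorems of Carath\'eodory and Schoenflies.
Put
\[
\tau(T)=|\{g>T\}|,\qquad H_\rho=\{x\in\C:\dist(x,\gamma)\ge 3\rho\},\qquad N_\rho=\C\setminus H_\rho .
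\]
Take $T$ large and $\epsilon>\tau(T)$ small, and set $\rho=M\sqrt\epsilon$ for a constant $M\ge1$ chosen below.

We first cut off the remote parts of $\Omega$.
By the Gehring--Hayman inequality \cite[Theorem 4.20]{Pom}, the path $f([0,\zeta])$ has length at most $k\,g(f(\zeta))$, where $k$ is an absolute constant.
Fix $r\in(1-1/T,1)$.
Follow the ray of argument $t$ until either it reaches radius $r$ or its image under $f$ reaches length $2kT$.
The stopping radius is continuous in $t$; let $r_1(t)$ be a slightly smaller smooth function.
For $\sigma\in[0,1]$, put
\[
\Omega_\sigma=f\bigl(\{se^{it}: 0\le s<(1-\sigma)r+\sigma r_1(t)\}\bigr),\qquad a(\sigma)=|\Omega_0\setminus\Omega_\sigma|.
\]
Then $a(\sigma)<\epsilon$, and $r_1\to1$ uniformly as $T\to\infty$.
If $x\in H_\rho\cap\Omega$, then the disc $B(x,2\rho)$ has area greater than $\tau(T)$.
It therefore contains a point where $g\le T$, so $g\le T+4\rho<2T$ on all of it.
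If $r$ is close enough to $1$ and $r_1$ to the stopping radius, all of these discs lie in $\Omega_1$.
Hence every curve $\del\Omega_\sigma$ has distance at least $2\rho$ from $H_\rho$.

Next we restore the lost area.
In polar coordinates centered at $x_0$, the map
\[
P_a\colon(s,\phi)\mapsto\bigl(\sqrt{s^2+a/\pi},\phi\bigr)
\]
preserves area away from $x_0$.
Outside $f(\tfrac12\D)$ it is uniformly Lipschitz and moves points by at most $Ca$.
The curves $\Gamma_\sigma=P_{a(\sigma)}(\del\Omega_\sigma)$ all enclose the same area, and they have distance at least $3\rho/2$ from $H_\rho$.
The flux of this isotopy across $\Gamma_\sigma$ is thus an exact $1$-form $dG_\sigma$, and we call $\int_0^1(\max G_\sigma-\min G_\sigma)\,d\sigma$ the \emph{Hofer length} of the isotopy.
Here $dG_\sigma$ is the difference between $a'(\sigma)\,d\phi/2\pi$ and a nonnegative form of total mass $a'(\sigma)$.
The oscillation of $\phi$ over one circuit of $\del\Omega_\sigma$ is at most $C$, because $(f(\zeta)-x_0)/\zeta$ is continuous and nonzero on $\overline\D$.
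So the Hofer length is at most $C\epsilon$.

With $M$ large and $r$ close to $1$, Proposition~\ref{prop:main} below now applies.
It yields two closed curves, each made of a path in $\Gamma_1$ and a path of length at most $\rho$, such that the sum $W$ of their winding number functions satisfies
\begin{equation}\label{eq:W}
W=0\ \text{ on } B(x,\rho)\text{ for all }x\in H_\rho,\qquad\text{and}\qquad \Bigl|\int_\C W\Bigr|\ge c .
\end{equation}

We bound the same integral from above.
By the uniform continuity of $f^{\pm1}$, the ends of each short path are joined by an arc of $\Gamma_1$ whose diameter is $o(1)$ as $T\to\infty$ and $\epsilon\to0$.
Using these arcs as the paths in $\Gamma_1$ changes $W$ by a constant on the interior of $\Gamma_1$.
The constant is zero, since the old and new functions both vanish at $x_0$.
Hence the support of $W$ has area $o(1)$.

Now replace each of the two arcs by the image under $P_{a(1)}\circ f$ of a path that runs radially inward to $|\zeta|=1/2$, along that circle, and radially out again.
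The new closed curves have length at most $CT$.
The sum $V$ of their winding number functions therefore has total variation at most $CT$.
Each replacement takes place across an embedded sector, so $|V-W|\le2$.
Consequently $X=\max(|V|-2,0)$ has total variation at most $CT$, vanishes where $W$ does, and satisfies $|W|\le X+4$.
By \eqref{eq:W}, we obtain $\int X\ge c$ for a smaller constant $c$.

The function $X$ vanishes outside $N_\rho$, so the Sobolev inequality for functions of bounded variation \cite[Section 3.4]{AFP} gives
\begin{equation}\label{eq:box}
c\le |N_\rho|^{1/2}\,\|X\|_{L^2}\le C\,T\,|N_\rho|^{1/2}.
\end{equation}
If $\gamma$ is porous, tile the plane by squares of side $C\rho$ that each contain a disc $B(x,\rho)$ with $x\in H_\rho$.
Then $X$ vanishes on a fixed proportion of each square.
Summing the Poincar\'e inequality over the squares gives
\begin{equation}\label{eq:porous}
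c\le C\,T\rho .
\end{equation}

In case (a) we have $\tau(T)=o(T^{-2})$.
We may thus choose $\epsilon=o(T^{-2})$, which contradicts \eqref{eq:porous}.
In case (b) we may choose $\epsilon=T^{-p}$.
Pick $n'>n$ with $p(2-n')>4$.
Then $|N_\rho|\le\rho^{2-n'}$ for small $\rho$, so $T|N_\rho|^{1/2}\to0$, which contradicts \eqref{eq:box}.
\end{proof}

Conditions (a) and (b) entered only in the last paragraph, so the argument constrains every Jordan curve:

\begin{porism*}
Let $\gamma$ be a Jordan curve such that $\Theta(\gamma)$ is null in some interval.
Then there are $c,C>0$ such that $T^2\,|N_{C\sqrt\epsilon}|\ge c$ for all large $T$ and all small $\epsilon>\tau(T)$.
If $\gamma$ is porous, then $\tau(T)\ge c\,T^{-2}$ for all large $T$. \qed
\end{porism*}

\noindent
For example, suppose that $\Omega$ satisfies the $L^2$ Poincar\'e inequality, that is, its Neumann Laplacian has a spectral gap.
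Since $|\nabla g|\le1$, the function $\tau$ then decays exponentially \cite[Section 3.1]{Led}.
The conclusion of the theorem thus holds as soon as $|N_\rho|=o\bigl(\log^{-2}(1/\rho)\bigr)$, and in particular whenever $\gamma$ has upper box dimension less than $2$.

\section{Holomorphic strips.}\label{sec:strips}

It remains to establish the following statement, in which $\gamma$ is subject to no regularity assumption.

\begin{prop}\label{prop:main}
Suppose that $\Theta(\gamma)\cap J$ is null.
There are constants $c_0,C_0>0$ such that the following holds for every small $\rho>0$ and every $r<1$ close enough to $1$ in terms of $\rho$.
Let $\Gamma_\sigma$, $\sigma\in[0,1]$, be an isotopy of smooth Jordan curves of constant enclosed area such that
\begin{enumerate}
\item $\Gamma_0=f(r\,\del\D)$,
\item its Hofer length is at most $\rho^2/C_0$, and
\item every $\Gamma_\sigma$ has distance at least $3\rho/2$ from $H_\rho$.
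\end{enumerate}
Then there are two closed curves, each made of a path in $\Gamma_1$ and a path of length at most $\rho$, such that the sum $W$ of their winding number functions vanishes on $B(x,\rho)$ for all $x\in H_\rho$ and satisfies $|\int W|\ge c_0$.
\end{prop}

This section produces a Floer class for $\Gamma_0$ whose action is not close to a period and hardly changes as the angle crosses $J$.
Section~\ref{sec:winding} carries this class along the isotopy.

Give $\C^2$ the Liouville form $\lambda=\frac12\operatorname{Im}(\bar z\,dz+\bar w\,dw)$ and the symplectic form $\omega=d\lambda$.
For $u=(z,w)$ write $m=(z+w)/2$ and $d=(z-w)/2$, and put
\[
R_\theta(u)=(m+e^{i\theta}d,\ m-e^{i\theta}d).
\]
This is the Hamiltonian flow of $|d|^2$.
If $u$ and $\theta$ both vary along a path, then
\begin{equation}\label{eq:rot}
(R_\theta u)^*\lambda=u^*\lambda+|d|^2\,d\theta .
\end{equation}
When $d\neq0$ and $0<\theta<\pi$, the coordinates of $u$ and $R_\theta u$ are the vertices of a $\theta$-rectangle.

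Assume that $r\ge3/4$, let $A$ be the area enclosed by $\Gamma_0$, and put $L=\Gamma_0\times\Gamma_0$.
The form $\lambda|_L$ has a primitive $h\colon L\to\R/A\Z$, which is invariant under the swap $R_\pi$.
To make intersections transverse, we translate one copy of $L$ by a small vector $v\in\C^2$.
On $L+v$ we use the primitive $h_v(y)=h(y-v)+\frac12\omega(v,y)$.
Call $\theta$ \emph{regular} if $R_{-\theta}(L+v)$ is transverse to $L$.
By Sard's theorem, almost every $v$ makes any given finite set of angles regular.
The \emph{action} of a path $p\colon[0,1]\to\C^2$ from $R_{-\theta}(L+v)$ to $L$ is
\[
\cA(p)=h_v(R_\theta\, p(0))+\int_0^1p^*\lambda-h(p(1))\ \in\ \R/A\Z .
\]

Consider a holomorphic map $u$ on $[s_0,s_1]\times[0,1]$ with $R_{\theta(s)}u(s,0)\in L+v$ and $u(s,1)\in L$.
Lift the action of $u(s,\cdot)$ continuously to $\R$.
Stokes' theorem and \eqref{eq:rot} give
\begin{equation}\label{eq:energy}
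E+D=\cA(u(s_1,\cdot))-\cA(u(s_0,\cdot)),\quad\text{where}\quad E=\int u^*\omega,\quad D=\int\theta'(s)\,|d(s,0)|^2\,ds .
\end{equation}
If the curve also moves with $s$, in the same way on both boundary components, then \eqref{eq:energy} acquires an error of at most twice the Hofer length of the motion.
Switching $v$ on or off contributes an error of at most $C|v|$.

Every nonconstant holomorphic disc with boundary on $L$ has area at least $A$.
Below this energy there is no bubbling, and we have Floer theory with $\Z/2$ coefficients in its basic form \cite{Flo,Che,Oh}.
We use the following standard facts.

\begin{enumerate}
\item[(F1)] For $\theta$ regular and $0<\beta-\alpha<A$, there is a finite complex $CF^{[\alpha,\beta)}(\theta)$.
Its generators are the points of $R_{-\theta}(L+v)\cap L$ together with a lift of their action to $[\alpha,\beta)$.
Its differential counts strips and raises action.
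There are natural maps $HF^{[\alpha,\beta)}\to HF^{[\alpha',\beta')}$ on homology for $\alpha'\le\alpha$ and $\beta'\le\beta$.
\item[(F2)] An exact isotopy of the boundary conditions along which strips can lower the action by at most $\kappa$ induces a continuation map $HF^{[\alpha,\beta)}\to HF^{[\alpha-\kappa,\beta-\kappa)}$; we say that it has \emph{loss} $\kappa$.
These maps commute with the natural maps and respect concatenation and homotopy of isotopies.
Increasing $\theta$ has no loss, by \eqref{eq:energy}.
\item[(F3)] If an isotopy with no loss leaves the generators and their actions unchanged, then its continuation map is an isomorphism.
(Reverse it in steps whose loss is small compared with the gaps between actions.)
\end{enumerate}

Transversality is achieved by generic almost complex structures, standard at infinity, and by small Hamiltonian terms.
The latter alter the energy identities by an arbitrarily small amount, which we absorb in our estimates.
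We never perturb the equation on the copies of the box
\[
Q=[-2,2]\times[0,1]
\]
that appear below, so our maps are honestly holomorphic there.

\begin{lem}\label{lem:box}
Let $u\colon Q\to\C^2$ be holomorphic, with energy at most $\eta^2$ and $\int_0^1|d(s,0)|^2\,ds\le\eta^2$.
Call $s$ \emph{good} if the path $u(s,\cdot)$ has length at most $2\eta$.
Then every subinterval of $[-2,2]$ of length $1/2$ contains a good value, and $|u'|+|d|\le C\eta$ on $[-1,1]\times\{1/2\}$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz and Chebyshev inequalities, the values that are not good have measure at most $1/4$.
So do the values $s\in[0,1]$ with $|d(s,0)|>2\eta$.
Hence $|d(s,1/2)|\le C\eta$ for some $s\in[0,1]$.
The mean value inequality for $|u'|^2$ bounds $|u'|$ on the middle segment, and the bound on $d$ follows.
\end{proof}

Let $Z=\{(f(r\zeta),f(-r\zeta)):|\zeta|=1\}\subset L$ be the circle of antipodal pairs.
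Passing through it has a definite cost.

\begin{lem}\label{lem:cost}
There is $c>0$, independent of $r$, such that every holomorphic map $u\colon Q\to\C^2$ with $u(s,1)\in L$ for all $s$ and $u(0,1)\in Z$ satisfies $E+\int_0^1|d(s,0)|^2\,ds\ge c$.
\end{lem}

\begin{proof}
Suppose that the left side is at most $\eta^2$, with $\eta$ small.
Choose good values $s_1\in[-1,-1/2]$ and $s_2\in[1/2,1]$, and put $Q'=[s_1,s_2]\times[1/2,1]$.
By Lemma~\ref{lem:box}, the coordinates $z$ and $w$ of $u$ both send the left, bottom, and right sides of $Q'$ into a single disc of radius $C\eta$ centered on $\Gamma_0$.
For small $\eta$ this disc lies in $f(B)$, where $B$ is a closed disc of radius $1/10$ centered on $r\,\del\D$.

The complement of $\Gamma_0\cup f(B)$ has two components, each of area at least $|f(\frac12\D)|$.
Since $z(\del Q')\subset\Gamma_0\cup f(B)$, the open mapping theorem shows that $z(Q')$ contains each component that it meets.
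Its area is at most $\eta^2$, so it meets neither, and hence $z(Q')\subset f(B)$.
The same holds for $w$.
But $B$ contains no pair of antipodal points of $r\,\del\D$, which contradicts $u(0,1)\in Z$.
\end{proof}

The \emph{level} of a chain is the least action of a generator that appears in it.

\begin{lem}\label{lem:class}
There is $c_1>0$, independent of $r$, with the following property.
If $v$ is small and $\theta_-$ is regular, then $HF^{[c_1/2,\,A-c_1/2)}(\theta_-)$ contains a nonzero class for which the greatest level $\ell$ of a representative lies in $[c_1,A-c_1]$.
\end{lem}

\begin{proof}
Consider holomorphic discs $u\colon\overline\D\to\C^2$ with $R_{\theta(\zeta)}u(\zeta)\in L$ on the boundary.
Here $\theta$ is nondecreasing in the counterclockwise direction and gains $\pi$ over one circuit, which makes sense because $R_\pi L=L$.
Over two circuits, the first coordinate of $R_\theta u$ describes a loop in $\Gamma_0$, and we require this loop to have degree one.
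By \eqref{eq:rot}, such a disc satisfies $E+D=A$, where $D=\oint|d|^2\,d\theta$.
At two distinct boundary points $\zeta_\pm$ we impose the constraints
\[
R_\theta u(\zeta_-)=(f(r),f(-r))\qquad\text{and}\qquad R_\theta u(\zeta_+)\in Z .
\]

The constrained discs form a compact set as the data vary in a compact family.
Indeed, a bubble would use up all of the energy and leave a constant disc with $d=0$.
Such a disc violates both constraints, whereas the single bubble can account for at most one of them.
So the number of constrained discs modulo $2$ does not depend on the data.

To compute it, take $\theta(e^{i\phi})=\phi/2$ and put $F(\xi)=m(\xi^2)+\xi\,d(\xi^2)$.
Then
\[
R_\theta u(e^{i\phi})=\bigl(F(e^{i\phi/2}),F(-e^{i\phi/2})\bigr).
\]
This identifies our boundary problem, along with its linearization, with the problem of finding holomorphic discs $F$ of degree one with boundary on $\Gamma_0$.
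These are the maps $\xi\mapsto f(r\,b(\xi))$ with $b$ an automorphism of $\D$, and they are cut out transversely.
The first constraint fixes the images under $b$ of the two ends of a diameter.
As $b$ runs through the remaining one-parameter family, the images of the ends of the second diameter move with nonzero speed in opposite directions around the circle, and they are antipodal exactly once.
The count is therefore $1$.

Now stretch the disc into a long strip with a cap at each end.
Each cap contains a copy of $Q$, with the marked point $\zeta_\pm$ at $(0,1)$.
The top boundary maps to $L$.
Along the bottom boundary, $\theta$ rises from $0$ to $\theta_-$ within the left box and from $\theta_-$ to $\pi$ within the right box, in both cases with $\theta'\ge c$ on $[0,1]$.
The translation $v$ is switched on just after the left box and off just before the right one.
By Lemma~\ref{lem:cost}, each box contributes at least $2c_1$ to $E+D$, for a constant $c_1>0$.
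A bubble affects at most one box, so for small $v$ bubbling remains impossible, whatever the length of the strip.

Let the length tend to infinity.
The rigid left caps define a chain $\ba$.
The action of the output of a left cap is its value of $E+D$, up to $C|v|$, so $\ba$ has level at least $c_1$.
The rigid right caps define a functional $\bb$.
The action of the input of a right cap is $A$ minus its value of $E+D$, up to $C|v|$, so $\bb$ vanishes on generators of action greater than $A-c_1$.
Caps asymptotic to generators with action in $[c_1/2,A-c_1/2)$ have energy less than $A$.
Hence $\ba$ is a cycle and $\bb$ vanishes on boundaries in this complex.
By gluing, $\bb(\ba)$ is the count of discs, which is $1$.
Thus $[\ba]\ne0$ and $c_1\le\ell\le A-c_1$.
\end{proof}

Let $\Phi$ denote the continuation map from $\theta_-$ to $\theta_+$.
The next lemma is where we use the absence of rectangles.

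\begin{lem}\label{lem:inverse}
Suppose that $\Theta(\gamma)\cap J$ is null, and let $\delta>0$ be small.
If $r$ is close enough to $1$ and $v$ is small and generic, then for $\beta-\alpha\le A-c_1$ there are maps
\[
\Psi\colon HF^{[\alpha,\beta)}(\theta_+)\to HF^{[\alpha-\delta,\beta-\delta)}(\theta_-)
\]
that commute with the natural maps and for which $\Psi\circ\Phi$ is the natural map.
\end{lem}

\begin{proof}
Fix a small $e>0$.
The angles in $J$ of rectangles inscribed in $\gamma$ with $|d|^2\ge e$ form a compact null set.
Cover it by finitely many relatively open intervals of total length less than $e$.
By compactness, if $r$ is close to $1$ and $v$ is small, then every point of $R_{-\theta}(L+v)\cap L$ has $|d|^2<e$ whenever $\theta\in J$ lies outside of the cover.
Choose $v$ so that $\theta_\pm$ and the endpoints of the cover are regular.
We invert the continuation map over one interval at a time.

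Over the intervals of the cover we simply decrease $\theta$.
Since $d$ is bounded on $L+v$, the total loss is at most $Ce$.

Let $[\theta',\theta'']$ be a complementary interval.
Choose a smooth function $\chi$ that vanishes on $[0,e]$, with $0\le\chi'\le1$ everywhere and $\chi'=1$ on $[2e,\infty)$.
Factor the isotopy from $\theta'$ to $\theta''$ into the flows of the commuting nonnegative Hamiltonians
\[
(\theta''-\theta')\,\chi(|d|^2)\qquad\text{and}\qquad(\theta''-\theta')\bigl(|d|^2-\chi(|d|^2)\bigr).
\]
During the first flow, each point is rotated through a total angle in $[\theta',\theta'']$.
All generators therefore remain in the region $|d|^2<e$, where the Hamiltonian vanishes, and (F3) gives an inverse with no loss.
The second Hamiltonian is at most $2e(\theta''-\theta')$, so its flow can be reversed with that loss.

Composing these inverses gives a total loss of at most $Ce$.
Take $e=\delta/C$.
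\end{proof}

\section{Winding about the holes.}\label{sec:winding}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $\rho$ small enough that $x_0\in H_\rho$.
We choose $\delta$ small in terms of $\rho$, and then $r$ and $v$ as in Lemmas~\ref{lem:class} and~\ref{lem:inverse}, with $|v|\le\delta$.

\smallskip
\emph{A cycle and a cocycle of almost the same action.}
Let $\ba$ be a representative of level $\ell$ for the class in Lemma~\ref{lem:class}.
Since $\ell$ is maximal, there is a functional $\bb_0$ that vanishes on boundaries and on all generators of action greater than $\ell$, and that satisfies $\bb_0(\ba)=1$.
By Lemma~\ref{lem:inverse}, the functional $\bb_0\circ\Psi$ on $HF^{[c_1/2+\delta,\,A-c_1/2)}(\theta_+)$ takes the value $1$ on $\Phi[\ba]$.
It vanishes on every class that has a representative of level at least $\ell+2\delta$.
We can therefore represent it by a functional $\bb$ on chains that vanishes on boundaries and on all generators of action at least $\ell+2\delta$.

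\smallskip
\emph{A family of continuation problems.}
Choose a bump function $\nu\colon\R\to[0,1]$ that equals $1$ on $[-2,2]$, is supported in $[-3,3]$, and is monotone on either side of $0$.
Choose a nondecreasing function $\theta(s)$ that equals $\theta_-$ for $s\le-1/2$, equals $\theta_+$ for $s\ge3/2$, and has $\theta'\ge c$ on $[0,1]$.
Put $L_\sigma=\Gamma_\sigma\times\Gamma_\sigma$.
For $\sigma\in[0,1]$, consider strips $u\colon\R\times[0,1]\to\C^2$ with
\[
R_{\theta(s)}u(s,0)\in L_{\sigma\nu(s)}+v\qquad\text{and}\qquad u(s,1)\in L_{\sigma\nu(s)} .
\]
When $\sigma=0$, the rigid ones define $\Phi$.
We only consider strips that start at a generator of action at least $\ell$ and end at one of action less than $\ell+2\delta$.
By \eqref{eq:energy}, they satisfy
\begin{equation}\label{eq:budget}
E+D\le\kappa:=3\delta+4\rho^2/C_0,
\end{equation}
and the action of every slice $u(s,\cdot)$ lies within $2\kappa$ of $\ell$.
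When $\sigma=0$, we even have $E+D\le3\delta$.
In particular, there is no bubbling.
Moreover, Lemma~\ref{lem:box} applies on $Q$ with $\eta=C\sqrt\kappa$, and with $\eta=C\sqrt\delta$ when $\sigma=0$.
By taking $C_0$ large and $\delta$ small, we make $\eta/\rho$ as small a constant as we need.

\smallskip
\emph{The winding function of a strip.}
For $s\in[-1,-1/2]$, form a loop in $\C^2$ out of four pieces:
\begin{enumerate}
\item the path $R_{\theta_-}u(s,t)-v$ for $0\le t\le1/2$, which starts on $L_\sigma$;
\item the line segment from its end to $u(s,1/2)$;
\item the path $u(s,t)$ for $1/2\le t\le1$, which ends on $L_\sigma$; and
\item a path in $L_\sigma$ back to the starting point.
\end{enumerate}
Let $W_s$ be the sum of the winding number functions of its two coordinate projections.
We choose the fourth piece continuously in $s$.
A different choice adds to all of the $W_s$ the same integer multiple of the indicator function of the interior of $\Gamma_\sigma$.

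These functions barely depend on $s$:
\begin{equation}\label{eq:L1}
\|W_s-W_{s'}\|_{L^1}\le C\eta^2 .
\end{equation}
Indeed, the left side is at most the unsigned area swept out by the two projections.
The first and third pieces sweep out holomorphic maps, whose total area is at most the energy of $u$ on $Q$.
The second piece has length and speed at most $C\eta$, by Lemma~\ref{lem:box}.
The fourth sweeps out no area.

If $s$ is good, then the first three pieces have total length at most $C\eta\le\rho/4$.
By hypothesis (3) of the proposition, the projections of the loop then miss $B(x,\rho)$ for every $x\in H_\rho$.
Thus $W_s$ is a constant integer on each of these discs.
Let $\mu_x(u)$ be the mean value of $W_{-1}$ on $B(x,\rho)$.
By \eqref{eq:L1}, it lies within $1/10$ of that integer.
We normalize the fourth piece so that $|\mu_{x_0}(u)|\le1/10$, and we call $u$ \emph{untwisted} if
\[
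|\mu_x(u)|\le1/10\qquad\text{for all }x\in H_\rho .
\]
The function $W_{-1}$ varies continuously in $L^1$ as $\sigma$ varies and $u$ varies in $C^\infty_{\mathrm{loc}}$.
Since each $\mu_x(u)$ is always within $1/10$ of an integer, being untwisted is both an open and a closed condition.

When $\sigma=0$, every strip is untwisted.
To see this, take a good $s$.
The first three pieces have length at most $C\sqrt\delta$.
If $\delta$ is small in terms of $\rho$, then the uniform continuity of $f^{\pm1}$ lets us close them up by arcs of $\Gamma_0$ of diameter less than $\rho/4$.
The resulting function $W_s$ is supported within distance $\rho/2$ of $\Gamma_0$, so it vanishes on all of the discs $B(x,\rho)$ with $x\in H_\rho$.

\smallskip
\emph{Counting untwisted strips.}
For $\sigma\in\{0,1\}$, let $n(\sigma)\in\Z/2$ count the rigid untwisted strips that run from a generator appearing in $\ba$ to a generator on which $\bb$ is nonzero.
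We have just seen that $n(0)=\bb(\Phi\ba)=1$.

Let $\sigma$ vary over $[0,1]$.
The untwisted strips form a union of components of the usual one-dimensional parametrized moduli space.
The ends of this union lie over $\sigma\in\{0,1\}$ or are broken trajectories.
A broken trajectory consists of a continuation strip and a Floer strip, and it is an end of the union precisely when its continuation strip is untwisted.

Suppose first that the Floer strip comes before a given untwisted continuation strip.
The intermediate generator has action at most $\ell+2\kappa<A-c_1/2$.
The number of these ends is its coefficient in $\del\ba$, which is zero.
Suppose instead that the Floer strip comes after.
The intermediate generator $y$ has action at least $\ell-\kappa>c_1/2+\delta$.
The number of these ends is $\bb(\del y)$, which is also zero.
Hence $n(1)=n(0)=1$.

\smallskip
\emph{Conclusion.}
Take an untwisted strip with $\sigma=1$ and a good value $s\in[-1,-1/2]$, and put $W=W_s$.
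The two projections of the loop have the required form, and $W$ vanishes on $B(x,\rho)$ for all $x\in H_\rho$.
The integral of $W$ equals the integral of $\lambda$ around the loop.
Recall that $R_{\theta_-}$ preserves $\lambda$.
The integral of $\lambda$ over the second piece is at most $C(\eta^2+|v|)$ in absolute value, because $|\omega(R_\theta u,u)|\le2|d|^2$.
Comparing with the definition of the action, we find
\[
\int_\C W\ \equiv\ \cA(u(s,\cdot))+O(\eta^2+|v|)\ \equiv\ \ell+O(\rho^2)\pmod A .
\]
Since $c_1\le\ell\le A-c_1$, it follows that $|\int W|\ge c_1/2$ when $\rho$ is small.
\end{proof}

\section{Discussion.}\label{sec:discussion}

Toeplitz asked in 1911 whether every Jordan curve inscribes a square \cite{Toe}.
Schnirelman answered the question for smooth curves, and Stromquist for locally monotone ones \cite{Sch,Str}.
Vaughan showed that every Jordan curve inscribes some rectangle \cite{Mey}.
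Matschke's survey recounts this history \cite{Mat}.
The difficulty in passing from smooth curves to continuous ones is that the figures inscribed in a sequence of approximations may shrink to a point.

In 2017, Tao proposed controlling inscribed squares by area integrals along the curve \cite{Tao}.
In 2020, Greene and Lobb, building on work of Hugelmeyer \cite{Hug}, interpreted rectangles as Lagrangian intersections and found all of them in every smooth Jordan curve \cite{GL1}.
They later attached spectral invariants to this picture and used them to prevent shrinking in rectifiable curves of large enough area \cite{GL2}.
The rotation $R_\theta$, the torus $L$, and the action come from their work.

In 2024, Asano and Ike used microlocal sheaves to find every rectangle in every \emph{Liouville regular} curve \cite{AI1}.
This means that the curve is a uniform limit of smooth Jordan curves along which the primitives of the Liouville form also converge uniformly.
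The class contains rectifiable curves, curves of finite $p$-variation for $p<2$, and boundaries of H\"older Jordan domains \cite{AI2,LP}.
Asano and Ike also showed that the action stays away from the periods; Lemma~\ref{lem:class} is a Floer-theoretic counterpart, proved by a disc count in the manner of Gromov \cite{Gro}.
Our use of the radial lengths of a Riemann map follows their criterion in \cite{AI2}, which asks that the lengths of the radial tails tend to zero uniformly.
That criterion forces $g$ to be bounded.

In 2026, Greene and Lobb proved that $\Theta(\gamma)$ has positive measure for every Jordan curve, by showing that the derivative of a spectral invariant in $\theta$ is the squared radius of an inscribed rectangle \cite{GL3}.
Lemma~\ref{lem:inverse} is a version of that principle.
Their theorem does not exclude gaps in $\Theta(\gamma)$, and ours does so for the curves that it covers.

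These curves need not be Liouville regular.
A simple example is the boundary of the spiral cusp
\[
\Omega=\{se^{i\phi}:\phi>10,\ \ \phi^{-1/2}-e^{-\phi}<s<\phi^{-1/2}\}.
\]
It has box dimension $4/3$.
Since $g\le C\sqrt\phi$, all moments of $g$ are finite, so the theorem applies.
On the other hand, the integral of $\frac12s^2\,d\phi$ along the outer edge diverges.
No choice of approximations can repair this.
Given a compact smooth subarc, join an approximating curve to one side of a thin tube around the subarc by two short transversals.
This produces a Jordan curve in the tube, which encloses little area, so any limiting primitive agrees with the classical one on the subarc.
Asano and Ike exhibit non-regular spirals in \cite{AI2}.
Our hypotheses do not refer to the number, position, or shape of such spirals.

Liouville regularity guarantees that a tiny rectangle has action close to a period.
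We allow tiny rectangles to have any action, and we use a missing interval of angles to turn small energy into small size.
Cutting off a part of $\Omega$ of area $\epsilon$ then produces strips whose middle slices have size $O(\sqrt\epsilon)$.
They are too small to pass over a hole of larger size, so their action must come from winding in an $O(\sqrt\epsilon)$-neighborhood of the curve.
Once the remote parts of $\Omega$ are gone, too little length remains to supply it.

Two obstacles separate this argument from density for all Jordan curves.
One is a curve so dense, at arbitrarily small scales, that it leaves too few holes.
The other is a spiral that hides a substantial area behind a long approach, as the lower bound $\tau(T)\ge cT^{-2}$ in the porism permits.
We do not know how to remove either one, nor how to pass from a dense set of angles to the square itself.

\end{document}
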